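\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
{\theoremstyle{definition} \newtheorem{defin}{Definition}[section]}
{\theoremstyle{remark} \newtheorem{example}{Example}[section]}

\newcommand{\Cbb}{{\mathbb{C}}}
\newcommand{\Pbb}{{\mathbb{P}}}
\newcommand{\Qbb}{{\mathbb{Q}}}
\newcommand{\one}{{\mathbf{1}}}
\DeclareMathOperator{\Eu}{Eu}
\DeclareMathOperator{\mult}{mult}

\title{Realization of L\^e numbers of singular hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a sequence of nonnegative integers is, up to a positive
multiple, the sequence of generic L\^e numbers of a reduced hypersurface
singularity if and only if it has no internal zeros. No multiple is needed
if the nonzero entries exceed an explicit bound. In a similar range the
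Betti numbers of the Milnor fiber may be prescribed at the same time,
subject only to Massey's Morse inequalities.
\end{abstract}

\subjclass{Primary 32S25; Secondary 14C17, 32S55}

\maketitle

\section{Introduction and statement of the result}\label{intro}

When the critical locus of a holomorphic function has dimension $s>0$, the
role of the Milnor number is played by David Massey's {\em generic L\^e
numbers\/} $\lambda^0,\dots,\lambda^s$ (\cite{Ma}). These are the Segre
numbers of the Jacobian ideal (\cite{GG}), and they count the cells in a
decomposition of the Milnor fiber. L\^e D\~ung Tr\'ang and Massey have
asked which perverse sheaves arise as the vanishing cycles of a function on
affine space (\cite{LM}, \S6). This paper treats the numerical form of that
question: which L\^e numbers can occur, and together with which Betti
numbers? We determine the possible L\^e numbers up to a common factor, and
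we solve both problems exactly when the numbers involved are large. Small
values are not classified here, and neither are the sheaves themselves.

Let $f:(\Cbb^n,0)\to(\Cbb,0)$ be a reduced singular germ, with critical
locus $\Sigma$ of dimension $s$; thus $s\le n-2$. Choose general linear
combinations $a_1,\dots,a_n$ of the partial derivatives of $f$. Starting
from $\Gamma^n=\Cbb^n$, define $i$-dimensional cycles by
$$\Gamma^{i+1}\cdot V(a_{n-i})=\Gamma^i+\Lambda^i\quad,$$
where $\Lambda^i$ collects the components contained in $\Sigma$. Then
$\lambda^i=\mult_0\Lambda^i$. We have $\lambda^s>0$, and $\lambda^i=0$ for
$i>s$.

\begin{defin}
A sequence $(\lambda^0,\dots,\lambda^s)$ has {\em no internal zeros\/} if
the indices of its nonzero entries form an interval.
\end{defin}

\begin{theorem}\label{main}
Let $0\le s\le n-2$, and let $\lambda=(\lambda^0,\dots,\lambda^s)$ be a
sequence of nonnegative integers with $\lambda^s>0$. The following are
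equivalent:

(a) a positive integer multiple of $\lambda$ is the sequence of generic
L\^e numbers of a reduced germ in $n$ variables;

(b) $\lambda$ has no internal zeros.

\noindent If (b) holds and every nonzero entry is greater than $4(s+1)^2$,
then $\lambda$ itself is the sequence of generic L\^e numbers of a
polynomial whose critical locus near the origin is a linear space.
\end{theorem}

In particular, a homogeneous polynomial inequality satisfied by the L\^e
numbers of all reduced germs with given $n$ and $s$ is satisfied by {\em
all\/} sequences of positive integers. Thus log-concavity, log-convexity
and unimodality all fail, and no L\^e number is bounded by a constant times
another.

Now let $F$ be the Milnor fiber of $f$ at the origin, and put
$\beta_i=\dim\widetilde H^{n-1-i}(F;\Qbb)$. By \cite{Ma}, Chapter~3, the
reduced cohomology of $F$ is computed by a complex
$$0\to\Qbb^{\lambda^s}\to\Qbb^{\lambda^{s-1}}\to\cdots\to
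\Qbb^{\lambda^0}\to0\quad.$$
If $r_i$ denotes the rank of $\Qbb^{\lambda^i}\to\Qbb^{\lambda^{i-1}}$, then
\begin{equation}\label{morse}
\lambda^i=\beta_i+r_i+r_{i+1}\quad,\qquad r_0=r_{s+1}=0\quad.
\end{equation}
The existence of nonnegative integers $r_1,\dots,r_s$ satisfying
\eqref{morse} is equivalent to the Morse inequalities between L\^e numbers
and Betti numbers, together with the equality of their alternating sums.
Away from the boundary of this region there is no further relation:

\begin{theorem}\label{betti}
Let $0\le s\le n-2$ and $N=8(s+1)^2$. Let $\beta_0,\dots,\beta_s$ and
$r_1,\dots,r_s$ be integers such that $\beta_s\ge N$, all $r_i\ge N$, and
each remaining $\beta_i$ is either $0$ or at least $N$. Then there is a
reduced polynomial germ in $n$ variables, whose critical locus is a linear
space of dimension $s$, with Betti numbers $\beta_i$ and with generic L\^e
numbers given by \eqref{morse}.
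\end{theorem}

We prove Theorem~\ref{main} in \S\ref{segre} and Theorem~\ref{betti} in
\S\ref{relbetti}. The examples are explicit, but we never compute their
cycles $\Gamma^i$. Instead we compute the Euler characteristic of the Milnor
fiber at every point of $\Sigma$. By a theorem of Adam Parusi\'nski and
Piotr Pragacz (\cite{PP}), this function determines the exceptional divisor
of the blow-up of the Jacobian ideal, and hence the Segre numbers.

Earlier work provides restrictions. L\^e and Massey prove that
$\beta_s=\lambda^s$ only for families of isolated singularities with
constant Milnor number (\cite{LM}). Massey obtains inequalities of Minkowski
type in \cite{Ma2}; these involve further invariants, and
Theorem~\ref{main} shows that this cannot be avoided. Related sequences are
much more constrained: Teissier's sectional Milnor numbers are log-convex
(\cite{Te}), and June Huh has shown that the multidegrees of irreducible
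correspondences between projective spaces are, up to a multiple, essentially
the log-concave sequences without internal zeros (\cite{Hu}). We borrow from
Huh the formulation `up to a multiple'. Milnor fibers with prescribed
homotopy type were constructed by Javier Fern\'andez de Bobadilla
(\cite{FdB}), without prescribing the L\^e numbers. The device of varying an
exponent at a singular point of the tangent cone goes back to the series of
Iomdin (\cite{Io}; cf.~\cite{Si}). We use one such point for each subspace
in a flag of $\Sigma$, so that the L\^e numbers can be moved one at a time.

\section{Segre numbers and characteristic cycles}\label{segre}

For a point $p$ of the hypersurface $f=0$, let $\chi(p)$ be the Euler
characteristic of the Milnor fiber of $f$ at $p$. The constructible function
$\chi-1$ is supported on $\Sigma$, and has a unique expansion
\begin{equation}\label{expansion}
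(-1)^{n-1}(\chi-1)=\sum_Z(-1)^{\dim Z}\,m(Z)\,\Eu_Z
\end{equation}
in terms of local Euler obstructions of irreducible germs $Z\subset\Sigma$.
We write $P_i(Z)$ for the general polar variety of $Z$ of {\em dimension\/}
$i$; it equals $Z$ for $i=\dim Z$, and is empty for $i>\dim Z$. The
following statement is known.

\begin{lemma}\label{cycle}
Let $E\subset\Cbb^n\times\Pbb^{n-1}$ be the exceptional divisor of the
blow-up of the Jacobian ideal of $f$. Then
$$[E]=\sum_Z m(Z)\,[\Pbb(T^*_Z\Cbb^n)]\quad\text{and}\quad
\lambda^i=\sum_Z m(Z)\,\mult_0P_i(Z)\quad.$$
\end{lemma}

\begin{proof}
The first formula is Theorem~2.3(iii) of \cite{PP}. (Adjoining $f$ to the
Jacobian ideal does not affect this cycle, since $f$ is integral over that
ideal.) The cycle $\Lambda^i$ is obtained by cutting $E$ with $n-1-i$
general hyperplanes of $\Pbb^{n-1}$ and pushing forward to $\Cbb^n$
(\cite{GG}, \S2). Applied to $\Pbb(T^*_Z\Cbb^n)$, the same operation gives
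$P_i(Z)$. See also \cite{Ma}, Chapter~10.
\end{proof}

We will use two consequences. Adding to $f$ the square of a new variable
suspends all Milnor fibers; it changes neither the function
\eqref{expansion}, nor the $\lambda^i$, nor the $\beta_i$. Regarding $f$ as
a function of one more variable replaces each $Z$ by $Z\times\Cbb$, and
hence replaces $(\lambda^0,\dots,\lambda^s)$ by
$(0,\lambda^0,\dots,\lambda^s)$.

The necessary condition in Theorem~\ref{main} is a standard application of
connectedness. It holds for the Segre numbers of any ideal, and we claim no
novelty for it.

\begin{lemma}\label{zeros}
If $\lambda^j=0$ for some $j<s$, then $\lambda^i=0$ for all $i\le j$.
\end{lemma}

\begin{proof}
It suffices to show that $\Gamma^{j+1}=0$. Assume not. As a set,
$$V(a_1,\dots,a_{n-j-1})=\Sigma\cup|\Gamma^{j+1}|\quad.$$
No component of $\Gamma^{j+1}$ lies in $\Sigma$. As $\dim\Sigma\ge j+1$, it
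follows also that $\Sigma\not\subset|\Gamma^{j+1}|$. By Grothendieck's
connectedness theorem (\cite{Gr}, XIII.2.1), a germ defined by $n-j-1$
equations in $\Cbb^n$ cannot be disconnected by removing an analytic subset
of dimension less than $j$. Hence $\Sigma\cap|\Gamma^{j+1}|$ has a component
of dimension~$j$. This is a component of $\Gamma^{j+1}\cdot V(a_{n-j})$
contained in $\Sigma$, so $\lambda^j>0$, a contradiction.
\end{proof}

We now define the examples. Take $n=s+2$, with coordinates
$x_1,\dots,x_s,y,z$. For $0\le i\le s$ let
$$Q_i=x_{i+1}^2+\cdots+x_s^2\quad,$$
so that $Q_s=0$. Inside $\Cbb^s=\{y=z=0\}$ consider
$$L_i=\{x_{i+1}=\cdots=x_s=0\}\quad,\qquad Z_i=\{Q_i=0\}\quad.$$
Thus $\dim L_i=i$, $Z_s=L_s$, and $Z_{s-1}=L_{s-1}$ as sets.

Choose subsets $A\subset\{0,\dots,s\}$ and $B\subset\{1,\dots,s\}$ with
$J=|A|+|B|\ge1$, and put $e=2J+1$. Choose integers $m_i>e$ for $i\in A$ and
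$d_i>e$ for $i\in B$; for all other indices set $m_i=0$, $d_i=0$. Let
$g_1,\dots,g_J$ be the polynomials
$$Q_i+y^{m_i-e}\quad(i\in A)\quad,\qquad
Q_i+x_i\,y^{d_i-e}\quad(i\in B)\quad,$$
in any order. We call these of {\em type\/} $A$ and $B$ respectively, and of
{\em index\/} $i$. Let $c_i$ be the number of those of index $i$, and let
$C_i=\sum_{j<i}c_j$. {\em Through the end of \S\ref{relbetti}, we let}
\begin{equation}\label{family}
f=z\prod_{j=1}^J\left((z-jy)^2+y^2g_j\right)\quad.
\end{equation}

One local computation is needed.

\begin{lemma}\label{local}
Let $q$ be a nondegenerate quadratic form in $k\ge1$ variables, and let
$m>e$. The Milnor fiber of $y^e(q+y^{m-e})$ has Poincar\'e polynomial
$1+t+m\,t^k$.
\end{lemma}

\begin{proof}
The polynomial is weighted homogeneous with positive weights, so its Milnor
fiber is diffeomorphic to the affine variety
$$W=\{q=\varphi(y)\}\subset\Cbb^k\times\Cbb^*\quad,\qquad
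\varphi(y)=\frac{1-y^m}{y^e}\quad.$$
The function $\varphi$ has $m$ zeros, all simple. If $k=1$, then $W$ is a
double cover of $\Cbb^*$ branched at $m$ points. It is a connected affine
curve of Euler characteristic $-m$, as required.

Let $k\ge2$. The projection $\rho:W\to\Cbb^*$ is the pull-back of
$q:\Cbb^k\to\Cbb$ by $\varphi$. Away from the zeros of $\varphi$ it is a
fiber bundle whose fiber has the homotopy type of $S^{k-1}$. The preimage of
a suitable small disk around a zero is contractible. Hence
$R^0\rho_*\Qbb=\Qbb$, and the only other nonzero direct image is
$\mathcal F=R^{k-1}\rho_*\Qbb$, a local system of rank~one extended by zero
across $m$ points. We have $H^0(\Cbb^*,\mathcal F)=0$, and
$H^2(\Cbb^*,\mathcal F)=0$ because $\Cbb^*$ is an affine curve. The Euler
characteristic of $\mathcal F$ is $-m$, so $H^1(\Cbb^*,\mathcal F)$ has
dimension $m$. The Leray spectral sequence has two columns, and the
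statement follows.
\end{proof}

\begin{lemma}\label{euler}
Near the origin, the critical locus of \eqref{family} is $\Sigma=L_s$; in
particular $f$ is reduced. On $\Sigma$ we have
$$1-\chi=(e-1)^2-e\sum_{i}c_i\one_{Z_i}
+\sum_{i\in A}(-1)^{s-i}m_i\one_{L_i}
+\sum_{i\in B}(-1)^{s-i}d_i\one_{L_i\setminus L_{i-1}}\quad.$$
\end{lemma}

\begin{proof}
Work in a neighborhood of the origin where all $|g_j|<\frac14$. Let $\pi$ be
the blow-up along $L_s$. In the chart $z=uy$,
$$f\circ\pi=y^e\,u\prod_{j=1}^JG_j\quad,\qquad G_j=(u-j)^2+g_j\quad.$$
At the points $u=\infty$ omitted by this chart, $f\circ\pi$ is a unit times
$z^e$. On $G_j=0$ we have $|u-j|<\frac12$, so the hypersurfaces $u=0$,
$G_1=0$, \dots, $G_J=0$ are pairwise disjoint. They are nonsingular where
$y\ne0$: differentiate with respect to $y$ in type $A$, and with respect to
$x_i$ in type $B$. So $f$ has no critical point on $\{f=0\}\setminus L_s$.
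Since $f$ vanishes to order $e\ge3$ along $L_s$, the first assertion
follows.

Nearby cycles commute with proper direct images (\cite{Di},
Proposition~4.2.11). Therefore $\chi(p)$ is the integral over
$\pi^{-1}(p)=\Pbb^1$, with respect to Euler characteristic, of the Euler
characteristics of the Milnor fibers of $f\circ\pi$. Multiplication by a
unit does not change the homotopy type of a Milnor fiber, so the
possibilities at a point $u\in\Pbb^1$ are the following.

(i) None of the factors $u,G_1,\dots,G_J$ vanishes, or $u=\infty$. The
Milnor fiber consists of $e$ points. A factor $G_j$ of index $i$ has one
zero on $\pi^{-1}(p)$ if $p\in Z_i$, and two otherwise. Hence the points of
this kind form a set of Euler characteristic
$2-e+\sum_ic_i\one_{Z_i}(p)$.

(ii) A factor $G$ vanishes, and its restriction to $y=0$ has nonzero
differential. Then $y$ and $G$ are part of a coordinate system, and the
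Milnor fiber of $y^eG$ has the homotopy type of a circle.

Otherwise $u=j$ and $p\in L_i$, where $i$ is the index of $g_j$. Put
$q=(u-j)^2+Q_i$, a nondegenerate form in $s-i+1$ variables. There are three
cases.

(iii) $g_j$ has type $A$. The germ is $y^e(q+y^{m_i-e})$, and by
Lemma~\ref{local} its Milnor fiber has Euler characteristic
$(-1)^{s-i+1}m_i$.

(iv) $g_j$ has type $B$ and $p\notin L_{i-1}$. Then $x_i$ is a unit, and a
root of it can be absorbed in $y$. As in (iii), the Euler characteristic is
$(-1)^{s-i+1}d_i$.

(v) $g_j$ has type $B$ and $p\in L_{i-1}$. The germ $y^e(q+x_iy^{d_i-e})$ is
weighted homogeneous. Setting it equal to $1$ and solving for $x_i$
identifies its Milnor fiber with the product of $\Cbb^*$ and an affine
space.

Cases (ii) and (v) contribute $0$. Adding the others, and noting that
$1-e(2-e)=(e-1)^2$, gives the formula.
\end{proof}

\begin{prop}\label{numbers}
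The generic L\^e numbers of \eqref{family} are
$$\aligned
\lambda^s&=(e-1)^2-e\,c_s+m_s+d_s\quad,\\
\lambda^i&=m_i+(d_i+e\,C_i)+(d_{i+1}+e\,C_{i+1})\qquad(0\le i<s)\quad.
\endaligned$$
\end{prop}

\begin{proof}
For $i\le s-2$, the variety $Z_i$ is the product of $L_i$ and a
nondegenerate quadric cone in $\Cbb^{s-i}$. (For $i=s-2$ it has two
components, over which we sum.) If $i<j<s$, then $P_j(Z_i)$ is the product
of $L_i$ and a general linear section of this cone, so it has
multiplicity~$2$. All its other polar varieties are empty. By the formula of
L\^e and Teissier (\cite{LT}, \S5), the Euler obstruction of $Z_i$ along
$L_i$ is the alternating sum of these $s-i-1$ multiplicities, namely
$1+(-1)^{s-i}$. That is,
$$\one_{Z_i}=\Eu_{Z_i}-(-1)^{s-i}\one_{L_i}\qquad(i\le s-2)\quad.$$
Further, $\one_{Z_{s-1}}=\one_{L_{s-1}}$, $\one_{Z_s}=\one_{L_s}$, and
$\one_{L_i}=\Eu_{L_i}$ for all $i$.

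Since $n=s+2$, formula \eqref{expansion} reads
$1-\chi=\sum(-1)^{s-\dim Z}m(Z)\Eu_Z$. Comparing with Lemma~\ref{euler}, we
find that the only multiplicities are
$$\aligned
m(L_s)&=(e-1)^2-e\,c_s+m_s+d_s\quad,\\
m(L_i)&=e\,c_i+m_i+d_i+d_{i+1}\qquad(i<s)\quad,\\
m(Z_i)&=e\,c_i\qquad(i\le s-2)\quad.
\endaligned$$
A linear space is its own only nonempty polar variety. So Lemma~\ref{cycle}
gives $\lambda^s=m(L_s)$, and $\lambda^i=m(L_i)+2e\,C_i$ for $i<s$. As
$c_i+2C_i=C_i+C_{i+1}$, this is the statement.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Lemma~\ref{zeros} shows that (a) implies (b). The converse follows from the
last assertion of the theorem, applied to a large multiple of $\lambda$.

To prove that assertion, assume first that $n=s+2$ and that all entries of
$\lambda$ are nonzero. Take $A=\{0,\dots,s\}$ and $B=\emptyset$, so that
$e=2s+3$, $c_i=1$ and $C_i=i$. With $M_i=m_i-e$,
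Proposition~\ref{numbers} gives
$$\lambda^s=M_s+4(s+1)^2\quad,\qquad
\lambda^i=M_i+2(i+1)(2s+3)\quad(i<s)\quad.$$
The $M_i$ are arbitrary positive integers, and
$2(i+1)(2s+3)\le4s^2+6s<4(s+1)^2$ for $i<s$. Hence every sequence with
entries greater than $4(s+1)^2$ is attained.

In general, let $\lambda^t$ be the first nonzero entry. Realize
$(\lambda^t,\dots,\lambda^s)$ by a polynomial in $s-t+2$ variables, regard
it as a function of $t$ more variables, and add the squares of $n-s-2$
further ones. By the remarks following Lemma~\ref{cycle}, the result has
L\^e numbers $\lambda$. Its critical locus is linear of codimension at least
two, so it is reduced.
\end{proof}

\section{Relation with Betti numbers}\label{relbetti}

The two types of factors in \eqref{family} play different roles. Raising
$m_i$ raises a single L\^e number, and creates cohomology. Raising $d_i$
raises two consecutive L\^e numbers, and creates none.

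\begin{prop}\label{cohomology}
The Milnor fiber $F$ of \eqref{family} at the origin has
$$\beta_s=m_s+\binom{e-1}2\quad,\qquad \beta_i=m_i\quad(i<s)\quad.$$
The ranks in \eqref{morse} are $r_i=d_i+e\,C_i$, for $1\le i\le s$.
\end{prop}

\begin{proof}
Let $\Psi$ be the restriction to $\pi^{-1}(0)=\Pbb^1$ of the complex of
nearby cycles of $f\circ\pi$, so that $H^k(F)=H^k(\Pbb^1,\Psi)$. Let
$U=\Pbb^1\setminus\{1,\dots,J\}$. We claim that $H^k_c(U,\Psi)=0$ for
$k\ge2$.

Over $U\setminus\{0\}$ we are in case (i) of the proof of
Lemma~\ref{euler}. There $\Psi$ is the direct image of the constant sheaf on
the $e$-sheeted covering
$$S=\Big\{z\prod_{j}(z-jy)^2=1\Big\}\longrightarrow U\setminus\{0\}\quad,
\qquad(y,z)\mapsto z/y\quad.$$
Near $u=0$ the function is a unit times $y^eu$. Thus the monodromy around
$0$ is an $e$-cycle, and $S$ is connected. Also, the Milnor fiber of $y^eu$
is an annulus, which retracts onto its part lying over a small circle
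$|u|=\epsilon$. So near $0$ the complex $\Psi$ is the derived direct image
of its restriction to the punctured disk.

Let $\overline S$ be the compact surface with boundary obtained by
truncating the ends of $S$, and let $T$ be the union of its boundary circles
lying around $1,\dots,J$. By the above,
$H^k_c(U,\Psi)=H^k(\overline S,T)$. The surface $\overline S$ is connected,
and the boundary circle lying around $0$ is not in $T$. Hence this group
vanishes for $k\ge2$, as claimed.

The exact sequence of the pair $(\Pbb^1,\{1,\dots,J\})$ now gives
$$H^k(F)\cong\bigoplus_{j=1}^JH^k(\Psi_j)\qquad(k\ge2)\quad.$$
The origin lies in every $L_i$. So if $g_j$ has type $B$ we are in case (v),
and the stalk $\Psi_j$ has the cohomology of a circle. If $g_j$ has type $A$
and index $i$, then by Lemma~\ref{local} the stalk has Poincar\'e polynomial
$1+t+m_it^{s-i+1}$. Since $s-i+1=n-1-i$, we obtain $\beta_i=m_i$ for $i<s$.

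The fiber $F$ is connected, as $f$ is reduced. Evaluating
Lemma~\ref{euler} at the origin therefore gives
$$\sum_i(-1)^{s-i}\beta_i=(e-1)^2-eJ+\sum_i(-1)^{s-i}m_i\quad.$$
As $(e-1)^2-eJ=\binom{e-1}2$, this determines $\beta_s$. Finally, the
equations \eqref{morse} determine the $r_i$ recursively from $r_0=0$, and
Proposition~\ref{numbers} gives the stated values.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{betti}]
Adding squares, we may assume that $n=s+2$. Take $B=\{1,\dots,s\}$ and
$A=\{i:\beta_i\ne0\}$; note that $s\in A$. Then $e\le4s+3$, and
$C_i\le2s-1$ for $1\le i\le s$. Put
$$m_s=\beta_s-\binom{e-1}2\quad,\qquad m_i=\beta_i\quad(i<s)\quad,\qquad
d_i=r_i-e\,C_i\quad.$$
We have
$$e+\binom{e-1}2\le8s^2+10s+4<N\quad,\qquad
e\,(C_i+1)\le8s^2+6s<N\quad.$$
Hence $m_i>e$ for $i\in A$ and $d_i>e$ for $i\in B$, so these choices are
allowed in \eqref{family}. Proposition~\ref{cohomology} concludes the proof.
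\end{proof}

\section{Remarks and examples}\label{remex}

The subspaces $L_i$ were chosen to form a flag only for convenience. The
same construction moves the multiplicities of the exceptional divisor
independently along any finite set of nonsingular centers.

\begin{prop}
Let $Y_1,\dots,Y_J$ be nonsingular germs in $(\Cbb^s,0)$. There is a cycle
$E_0$ such that, for all positive integers $M_1,\dots,M_J$,
$$E_0+\sum_jM_j\,[\Pbb(T^*_{Y_j}\Cbb^{s+2})]$$
is the cycle of the exceptional divisor of the blow-up of the Jacobian ideal
of a reduced germ on $\Cbb^{s+2}$ with critical locus $\Cbb^s$.
\end{prop}

\begin{proof}
Let $q_j$ be the sum of the squares of a minimal set of equations of $Y_j$,
and take $g_j=q_j+y^{M_j}$ in \eqref{family}. The proof of
Lemma~\ref{euler} deals with one factor at a time, so it applies in
coordinates adapted to each $Y_j$. It shows that $1-\chi$ is the sum of
$\sum_j(-1)^{s-\dim Y_j}M_j\one_{Y_j}$ and of a function independent of the
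$M_j$. Now apply Lemma~\ref{cycle}.
\end{proof}

\begin{example}
{\em Threefolds singular along a plane.\/} For positive integers $a,b,c$,
let
$$\aligned
f=z\,&\big((z-y)^2+y^2(x_1^2+x_2^2+y^a)\big)\\
\cdot\,&\big((z-2y)^2+y^2(x_2^2+y^b)\big)\,\big((z-3y)^2+y^{c+2}\big)\quad.
\endaligned$$
Here $s=2$ and $e=7$. Propositions~\ref{numbers} and~\ref{cohomology} give
$$(\lambda^0,\lambda^1,\lambda^2)=(a+14,\ b+28,\ c+36)\quad,$$
$$(\beta_0,\beta_1,\beta_2)=(a+7,\ b+7,\ c+22)\quad.$$
All these hypersurfaces have the same singular locus and the same tangent
cone at the origin.
\end{example}

\begin{example}
{\em The multiple in Theorem~\ref{main} cannot always be omitted.\/} If
$s\ge1$, then $\lambda^0\ne1$. Indeed, split off as many squares from $f$ as
possible. If nothing remains, then $\lambda^0=0$. Otherwise we are left with
a germ of multiplicity at least~$3$ with the same L\^e numbers. For this
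germ $\lambda^0$ is the intersection number of $\Gamma^1$ with a
hypersurface of multiplicity at least~$2$, so it is $0$ or at least~$2$. We
do not know whether the bound $4(s+1)^2$ can be replaced by a constant
independent of~$s$.
\end{example}

\begin{example}
{\em Reducedness is needed.\/} Let $f$ define a nonreduced plane curve, so
that $n=2$ and $s=1$. Then $\lambda^0-\lambda^1=1-\chi(F)$. If $f$ is a
power of a coordinate, $\lambda^0=0$. If $f$ is a power of an equation of a
singular branch, each component of $F$ has positive genus. If there are
several branches, each component of $F$ has at least two boundary circles.
In the last two cases $\chi(F)\le0$, and so $\lambda^0>\lambda^1$. Thus no
multiple of $(1,1)$ occurs, and Theorem~\ref{main} fails for $s=n-1$.
\end{example}

\end{document}
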